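\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\allowdisplaybreaks

\begin{document}
\title{Sharp Fourier restriction for Cantor sets on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an Ahlfors regular measure of dimension $0<\alpha<1$ on the line whose Fourier transform decays at some power rate, uniformly over locations and scales. We place $\mu$ on the moment curve in $\R^d$, or on any curve with nonvanishing torsion. We prove that, for all large $d$, the extension estimate $L^q(\mu)\to L^p(\R^d)$ holds if and only if
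\[
p\ge q'\,\frac{d(d+1)}{2\alpha}\qquad\text{and}\qquad p>\frac{d^2+d+2\alpha}{2\alpha}.
\]
In every dimension $d\ge2$, the same characterization holds for large $p$. The theorem applies to the limit set of every Fuchsian Schottky group and to almost every separated self-similar set. For the numbers with partial quotients at most $300$, it gives the whole range in every dimension $d\ge3$. For each $\alpha$ we also construct a self-similar measure which attains the whole range for all $d\ge3$. This solves a problem of Duan, Pham and Ryou in those dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the following problem.

A Cantor set of dimension $\alpha$ is placed on a curve in $\R^d$ and given its natural measure. For which exponents does the Fourier extension estimate hold?

Call $\gamma\in C^{d+1}([0,1];\R^d)$ \emph{nondegenerate} if $\det(\gamma',\dots,\gamma^{(d)})$ never vanishes. The model is the moment curve $\gamma_d(t)=(t,t^2,\dots,t^d)$. For a finite measure $\mu$ on $[0,1]$, the estimate in question is
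\begin{equation}\label{ext}
\norm{Ef}_{L^p(\R^d)}\lesssim\norm{f}_{L^q(\mu)},\qquad Ef(x)=\int e^{2\pi i x\cdot\gamma(t)}f(t)\,d\mu(t),
\end{equation}
where $1\le p<\infty$ and $1\le q\le\infty$. Put $D=d(d+1)/2$ and consider the range
\begin{equation}\label{range}
p\ge q'\,\frac D\alpha\qquad\text{and}\qquad p>p_\alpha:=1+\frac D\alpha .
\end{equation}
For Lebesgue measure, \eqref{ext} holds exactly in the range \eqref{range} with $\alpha=1$. Sufficiency is due to Zygmund \cite{Zy} in the plane and to Drury \cite{Dr} in general. For the necessity of the second condition, see \cite{ACK}. Bak, Oberlin and Seeger \cite{BOS} added a restricted weak type estimate at the endpoint when $d\ge3$.

Much less is known for singular measures. The theorem of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi} and Bak and Seeger \cite{BS} gives a range which depends on the rate of Fourier decay; see \cite{CFO} for a recent refinement. Near-optimal estimates for specially constructed random measures were obtained by Chen and Seeger \cite{CS} and by {\L}aba and Wang \cite{LW}. On the parabola, Ryou \cite{Ry} constructed a measure for which \eqref{ext} holds with $q=2$ and $p>6/\alpha$.

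Extending work of Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZ}, Duan, Pham and Ryou \cite{DPR} showed that \eqref{range} is necessary for Ahlfors regular measures on the moment curve. For $d\ge3$, they also found random Cantor measures with $E1\in L^p$ for every $p>p_\alpha$. They asked for a measure with $\alpha<1$ which satisfies \eqref{ext} in the whole admissible range. They also pointed out that no explicit example was known, even for the single function $f=1$.

We settle both matters for $d\ge3$. Moreover, we show that the sharp range is not a special feature of carefully built examples. Any uniform power decay, however slow, implies it once $d$ is large.

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on the measure, the curve and the exponents. We put $e(x)=e^{2\pi ix}$, $1/q+1/q'=1$ and $E_If=E(f\one_I)$. The \emph{spectrum} of a function is the support of its Fourier transform. A set is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$.

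\subsection{Restriction estimates for measures with uniform decay}

\begin{definition}
Let $0<\alpha<1$ and $0<\beta\le\alpha/2$, and let $\mu$ be a measure with support $K\subseteq[0,1]$. We call $\mu$ \emph{$\alpha$-regular} if $\mu(B(t,\rho))\sim\rho^\alpha$ for $t\in K$ and $0<\rho\le1$. It has \emph{uniform decay of order $\beta$} if
\begin{equation}\label{decay}
\Big|\int_Ie(\xi t)\,d\mu(t)\Big|\lesssim|I|^\alpha(1+|I||\xi|)^{-\beta}
\end{equation}
for all bounded intervals $I$ and all $\xi\in\R$.
\end{definition}

Thus \eqref{decay} says that all magnifications of $\mu$ have the same power decay. It involves only linear phases, and it does not refer to $d$ or $\gamma$. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be $\alpha$-regular with uniform decay of order $\beta$. Let $\gamma$ be a nondegenerate curve in $\R^d$, $d\ge2$.
\begin{itemize}
\item[(i)] There is $p_*<\infty$ such that, for $p>p_*$, the estimate \eqref{ext} holds if and only if $p\ge q'D/\alpha$.
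\item[(ii)] Suppose that $d\ge3+1/\beta$, or more generally that $d\ge3$ and
\begin{equation}\label{cond}
2+\frac{2(1-\alpha)}{\beta}<\frac{d+1}{2\alpha}+\frac1d .
\end{equation}
Then \eqref{ext} holds if and only if \eqref{range} holds. At the endpoint $p=q=p_\alpha$, we have
\begin{equation}\label{weak}
|\{x:|Ef(x)|>\lambda\}|\lesssim\lambda^{-p_\alpha}\mu(Z)\qquad\text{whenever }|f|\le\one_Z,\ \lambda>0 .
\end{equation}
\end{itemize}
\end{theorem}

The first hypothesis in (ii) implies \eqref{cond} because $4\alpha(1-\alpha)\le1$. The next theorem reaches every $\alpha$ and every $d\ge3$.

\begin{theorem}\label{exist}
Let $0<\alpha<1$ and $\eta>0$. There is an $\alpha$-regular self-similar measure for which the conclusions of Theorem \ref{main}(ii) hold for every $d\ge3$ and every nondegenerate curve in $\R^d$. For $d=2$, it satisfies Theorem \ref{main}(i) with $p_*=4(1+\eta)/\alpha$.
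\end{theorem}

\begin{remark}
Some decay hypothesis is needed. For the middle third Cantor measure on $\gamma_d$, the numbers $|E1(3^n,0,\dots,0)|$ are equal and nonzero. Since $E1$ is uniformly continuous, \eqref{ext} fails for every $p<\infty$.
\end{remark}

\begin{remark}
On the parabola, the stronger condition $p>4/\alpha$ is necessary \cite[Theorem 1.4]{DPR}, and the symbol $p_\alpha$ in \cite{DPR} denotes $4/\alpha$ when $d=2$. Thus Theorem \ref{exist} leaves the strip $4/\alpha<p\le4(1+\eta)/\alpha$ undecided in the plane. For a given measure and a small $d$ violating \eqref{cond}, Theorem \ref{main} does not decide the range $p_\alpha<p\le p_*$.
\end{remark}

\subsection{Explicit examples}
For a finite set $\mathcal A$ of at least two positive integers, let $K_{\mathcal A}$ be the set of continued fractions $[0;a_1,a_2,\dots]$ with all $a_i\in\mathcal A$. The decay estimates in the next theorem are known in substance; we verify them in the form \eqref{decay}.

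\begin{theorem}\label{examples}
The following measures are $\alpha$-regular and have uniform decay.
\begin{itemize}
\item[(a)] The Patterson--Sullivan measure of a nonelementary Schottky subgroup of $SL_2(\R)$, conjugated so that its limit set lies in $[0,1]$. Here $\alpha$ is the dimension of the limit set, and $\beta$ depends only on $\alpha$.
\item[(b)] The Hausdorff measure on $K_{\mathcal A}$, if $\alpha=\dim K_{\mathcal A}>1/2$. Here $\beta=(2\alpha-1)/8$.
\item[(c)] The natural measure on a strongly separated self-similar set, if $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta}$.
\end{itemize}
\end{theorem}

By the Erd\H{o}s--Kahane argument and Solomyak's extension of it \cite{So}, the decay in (c) holds with some $\beta>0$ for all vectors of positive contraction ratios outside a set of Hausdorff dimension zero. Theorem \ref{main}(i) and (a) also give a sharp estimate, for large $p$, for every Schottky limit set on the circle.

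\begin{corollary}\label{cf}
For the Hausdorff measure on $K_{\{1,\dots,N\}}$ with $N\ge300$, the conclusions of Theorem \ref{main}(ii) hold for every $d\ge3$. For $K_{\{1,2\}}$, they hold for every $d\ge132$.
\end{corollary}

\begin{proof}
Jarn\'ik \cite{Ja} showed that $\dim K_{\{1,\dots,N\}}\ge1-4/(N\log2)$ for $N>8$. For $N\ge300$ this exceeds $0.98$. The left side of \eqref{cond} is then at most $7/3$, while the right side is greater than $7/3$. For the second statement, $\dim K_{\{1,2\}}>0.5312$ by \cite{JP}, so $1/\beta<129$.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp}-integrability and Wiener's Tauberian theorem}
The sets above are explicit extremizers for the uniqueness theorem of \cite{DPR}. They also give a converse to its Tauberian consequence.

\begin{corollary}
Let $\mu$ and $d$ be as in Theorem \ref{exist} with $d\ge3$, or as in Theorem \ref{main}(ii). Put $\Sigma=\gamma_d(K)$, and let $1<p<\infty$.
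\begin{itemize}
\item[(a)] There is a nonzero function in $L^p(\R^d)$ with spectrum in $\Sigma$ if and only if $p>p_\alpha$. There is also such a function in $L^{p_\alpha,\infty}(\R^d)$.
\item[(b)] Let $g\in L^1\cap L^{p'}$, and suppose that the zero set of $\widehat g$ is $\Sigma$. The translates of $g$ span a dense subspace of $L^{p'}$ if and only if $p\le p_\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
The assertions for $p\le p_\alpha$ are Theorem 1.1 and Proposition 1.3 of \cite{DPR}. The function $E1$ has spectrum $\Sigma$, and it lies in $L^{p_\alpha,\infty}$ and in $L^p$ for $p>p_\alpha$. Finally, $g*E1=E(\widehat g\circ\gamma_d)=0$, so $E1(-\,\cdot)$ annihilates all translates of $g$.
\end{proof}

\subsection{Outline of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{main}. The underlying observation is a comparison of exponents. A one-dimensional estimate in $L^r$ gives a $d$-linear estimate on the curve near $L^{dr}$, whereas the obstructions in \eqref{range} are of size $d^2$. This leaves room for a weak one-dimensional input. For (ii), the input is the Mockenhaupt--Mitsis theorem. For (i), it is a decoupling inequality for arbitrary regular sets, which is almost sharp for large $r$.

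That inequality is related to the flattening theorem of Rossi and Shmerkin \cite{RS}. Our proof adapts the norms and the two-branch cancellation of Dyatlov and Jin \cite{DJ}. The $d$-linear estimate uses the iteration of Pramanik and Seeger \cite{PS} and Tao's $\e$-removal argument \cite{Ta}. A transference from the line to the parabola for decoupling appears in \cite{C+}.

To return to a linear estimate, we use the Bourgain--Guth decomposition \cite{BG}, as Ham and Lee \cite{HL} did for curves. This loses a constant at each scale, so it misses the line $p=q'D/\alpha$. We recover that line from a bilinear estimate with a power gain, following the pattern of \cite{TVV}. The gain comes from local constancy along one direction, an idea also used in \cite{GLYZ}.

Section \ref{sec3} contains the proofs of Theorems \ref{examples} and \ref{exist}. As in \cite{LW,Ry}, the construction uses Bourgain's $\Lambda(p)$ sets.

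\section{Proof of Theorem \ref{main}}\label{sec2}

By regularity, every $\delta$-separated set $T\subseteq K$ with $\diam T\le L\delta$, $L\ge1$, satisfies
\begin{equation}\label{count}
\#T\lesssim L^\alpha .
\end{equation}

\begin{definition}
Let $1<q\le2$, $q'\le r<\infty$ and $\kappa\ge0$. We say that $K$ satisfies $\Dec(q,r,\kappa)$ if
\begin{equation}\label{dec}
\Big\Vert\sum_{t\in T}F_t\Big\Vert_{L^r(\R)}\lesssim L^\kappa\Big(\sum_{t\in T}\norm{F_t}_r^q\Big)^{1/q}
\end{equation}
for all $\delta,L,T$ as above and all Schwartz functions $F_t$ with spectrum in $[t-\delta,t+\delta]$.
\end{definition}

Let $M\ge4d$ be a power of $2$. The \emph{children} of an interval $I$ are its $M$ equal half-open parts. Let $\mathcal T(I)$ be the set of $d$-tuples of distinct, pairwise nonadjacent children. When $|f|\le\one_Z$, we write
\[
a_I=\mu(Z\cap I),\qquad u_I=a_I/|I|^\alpha\lesssim1 ,
\]
and we ignore intervals with $a_I=0$.

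\begin{definition}
We say that $\Mult(p_0,\sigma)$ holds if, for every $M$, there is $\rho_0>0$ such that
\begin{equation}\label{mult}
\int_{\R^d}\prod_{i=1}^d|E_{I_i}f|^{p_0/d}\lesssim_M a_I^{p_0}\,|I|^{-D}u_I^{-\sigma}
\end{equation}
whenever $I\subseteq[0,1]$, $|I|\le\rho_0$, $(I_1,\dots,I_d)\in\mathcal T(I)$ and $|f|\le\one_Z$.
\end{definition}

The theorem follows from five lemmas. In all of them, $\mu$ and $\gamma$ are as in Theorem \ref{main}.

\begin{lemma}\label{flat}
Let $\e>0$. For all large $r$, the set $K$ satisfies $\Dec(q,r,\e/r)$ with $q'=\alpha r$.
\end{lemma}

\begin{lemma}\label{st}
If $r>2+2(1-\alpha)/\beta$, then $K$ satisfies $\Dec(2,r,\alpha/2-1/r)$.
\end{lemma}

\begin{lemma}\label{transfer}
For each $\eta>0$ there is $\e>0$, depending only on $d,\beta,\eta$, with the following property. If $K$ satisfies $\Dec(q,r,\kappa)$ and
\[
\kappa\le\frac{\alpha}{q'}-\frac1r+\frac\e r,
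\]
then $\Mult(p_0,p_0/q')$ holds with $p_0=(1+\eta)dr$.
\end{lemma}

\begin{lemma}\label{linear}
Assume $\Mult(p_0,\sigma)$ with $p_0\ge d$ and $\sigma<D/\alpha$. Then \eqref{ext} holds whenever $p>\max\{p_0,p_\alpha\}$ and $p\ge q'D/\alpha$. If $d\ge3$ and $p_0<p_\alpha$, then \eqref{weak} holds as well.
\end{lemma}

\begin{lemma}\label{nec}
The estimate \eqref{ext} implies \eqref{range}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} using Lemmas \ref{flat}--\ref{nec}]
Necessity is Lemma \ref{nec}. For (i), take $\eta=1/4$, take $\e$ from Lemma \ref{transfer}, and take $q,r$ from Lemma \ref{flat}. We obtain $\Mult(p_0,\sigma)$ with $\sigma=5d/(4\alpha)$, which is less than $D/\alpha$ for $d\ge2$. Lemma \ref{linear} gives (i) with $p_*=\max\{p_0,p_\alpha\}$.

For (ii), the right side of \eqref{cond} equals $p_\alpha/d$. Hence we can choose $r>2+2(1-\alpha)/\beta$ and $\eta>0$ with $p_0=(1+\eta)dr<p_\alpha$. Lemmas \ref{st} and \ref{transfer} give $\Mult(p_0,p_0/2)$. Since $p_0/2<D/\alpha$, Lemma \ref{linear} applies.
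\end{proof}

\subsection{Decoupling on the line}

\begin{proof}[Proof of Lemma \ref{flat}]
Let $M$ be a large integer, let $r\ge M^7$, and let $q'=\alpha r\ge2$. For an $M$-adic interval $I\subset\R$ with left endpoint $c_I$, put $\ell_I=(2M|I|)^{-1}$. Let $\mathcal J_I$ be the partition of $\R$ into the intervals $[k\ell_I,(k+1)\ell_I)$. Define
\begin{gather*}
[F]_{I,J}=\sup_{x\in J}\max\Big\{|F(x)|,\ \frac{|(e(-c_Ix)F(x))'|}{20|I|}\Big\},\\
N_I(F)=\Big(\ell_I\sum_{J\in\mathcal J_I}[F]_{I,J}^r\Big)^{1/r}.
\end{gather*}
Suppose that $F=\sum_{I'}F_{I'}$, where $I'$ runs over the children of $I$ which meet $K$. We claim that
\begin{equation}\label{step}
N_I(F)\le C_1^{1/r}\Big(\sum_{I'}N_{I'}(F_{I'})^q\Big)^{1/q},
\end{equation}
with $C_1\ge1$ independent of $M$ and $r$.

The partition $\mathcal J_{I'}$ is the same for all children. Each $J\in\mathcal J_{I'}$ has length $(2|I|)^{-1}$ and is the union of $M$ intervals $J'\in\mathcal J_I$. Fix $J$ and put $b_{I'}=[F_{I'}]_{I',J}$. By Minkowski's inequality, it suffices to prove
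\begin{equation}\label{local}
\frac1M\sum_{J'\subset J}[F]_{I,J'}^r\le C_1\Big(\sum_{I'}b_{I'}^q\Big)^{r/q}.
\end{equation}
Normalize so that $\sum b_{I'}=1$, and let $\mathsf H=-\sum b_{I'}\log b_{I'}$. Jensen's inequality gives $\sum b_{I'}^q\ge e^{-(q-1)\mathsf H}$, so
\begin{equation}\label{entropy}
\Big(\sum_{I'}b_{I'}^q\Big)^{r/q}\ge e^{-\mathsf H/\alpha}.
\end{equation}
On $J$ we have $|(e(-c_Ix)F)'|\le2\pi|I|+20|I|/M\le10|I|$. Therefore
\begin{equation}\label{sup}
[F]_{I,J'}\le\max\{\sup\nolimits_{J'}|F|,\,1/2\}\le1 .
\end{equation}
Let $I_0$ be a child of largest weight. Call $I'$ \emph{far} if $|c_{I'}-c_{I_0}|\ge20|I'|$.

Case (a): The far children have total weight at most $1/\log M$. At most $39$ children are not far, so $\mathsf H\le\log2+\log39+1$. Then \eqref{entropy} and \eqref{sup} give \eqref{local}.

Case (b): Otherwise, some far child $I_1$ has $b_{I_1}\ge M^{-2}$. Put $U=F_{I_0}/b_{I_0}$ and $V=F_{I_1}/b_{I_1}$. On $J$, we have $|U|,|V|\le1$ and
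\[
|F|\le1-b_{I_1}(2-|U+V|).
\]
If $|F(x)|>1-M^{-6}$, then $|U+V|>2-M^{-4}$ at $x$, which implies $|U\overline V-1|\le2M^{-2}$ at $x$. Write $U\overline V=e(\Delta x)W(x)$ with $\Delta=c_{I_0}-c_{I_1}$. Then $|W'|\le40|I'|$ on $J$. If $x,y\in J$ both satisfy $|F|>1-M^{-6}$, then $|\Delta||x-y|\le1/2$, and so
\[
80|I'||x-y|\le|e(\Delta x)-e(\Delta y)|\le4M^{-2}+40|I'||x-y| .
\]
Thus $|x-y|\le\ell_I/5$, and such points lie in at most two intervals $J'$. By \eqref{sup}, the left side of \eqref{local} is at most $M^{-1}(2+M(1-M^{-6})^r)\le3/M$. By \eqref{count}, only $O(M^\alpha)$ children meet $K$, so $e^{-\mathsf H/\alpha}\gtrsim1/M$. This proves \eqref{local} and hence \eqref{step}.

Now let $T$ and $F_t$ be as in \eqref{dec}, and put $F_I=\sum_{t\in T\cap I}F_t$. The set $T$ is covered by two $M$-adic intervals of length in $[L\delta,ML\delta)$, and $\norm{F_I}_r\le N_I(F_I)$. Iterate \eqref{step} until the intervals have length in $(\delta/M,\delta]$. This takes at most $2+\log L/\log M$ steps. Each final interval $I$ contains at most one $t\in T$, and $N_I(F_t)\lesssim_M\norm{F_t}_r$ by the inequalities of Sobolev and Bernstein. We obtain \eqref{dec} with $\kappa=\log C_1/(r\log M)$. Choose $M$ so that $\log C_1\le\e\log M$.
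\end{proof}

The following standard observation converts an estimate for coefficients into decoupling. We write $\check m(x)=\int e(xs)\,dm(s)$.

\begin{lemma}\label{discrete}
Let $2\le r<\infty$, and let $T\subset\R$ be finite. For $t\in T$, let $m_t$ be a probability measure on $[t-\delta,t+\delta]$. Suppose that
\[
\Big\Vert\sum_tc_t\check m_t\Big\Vert_{L^r([0,1/(10\delta)])}\le A\delta^{-1/r}\norm{c}_{\ell^2}
\]
for all $c$. Then $\norm{\sum_tF_t}_r\lesssim A(\sum_t\norm{F_t}_r^2)^{1/2}$, with an absolute constant, for all Schwartz functions $F_t$ with spectrum in $[t-\delta,t+\delta]$.
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$, and let $J=[0,1/10]$. On $J$ we have $\check m_t(x)=e(tx)h_t(x)$ with $|h_t|\ge1/2$ and $|h_t'|\le2\pi$. Fix $x_0\in\R$ and put $G_t(y)=F_t(x_0+y)/\check m_t(y)$. For $x\in J$,
\[
\Big|\sum_tF_t(x_0+x)\Big|\le\Big|\sum_t\check m_t(x)G_t(0)\Big|+\int_J\Big|\sum_t\check m_t(x)G_t'(y)\Big|\,dy .
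\]
The $L^r(J)$ norm in $x$ is therefore at most $A\norm{G(0)}_{\ell^2}+A\int_J\norm{G'(y)}_{\ell^2}dy$. With $\widetilde F_t(x)=e(-tx)F_t(x)$, we have $|G_t'(y)|\lesssim(|\widetilde F_t|+|\widetilde F_t'|)(x_0+y)$. Take the $L^r$ norm in $x_0$, and apply the inequalities of Minkowski and Bernstein.
\end{proof}

\begin{proof}[Proof of Lemma \ref{st}]
We use the Mockenhaupt--Mitsis theorem \cite{Mo,Mi,BS} in the following form. If a measure $m$ on $\R$ satisfies $m(B(t,\rho))\le C\rho^\alpha$ and $|\widehat m(\xi)|\le C(1+|\xi|)^{-\beta}$, then $\Vert\widehat{g\,dm}\Vert_r\lesssim\norm g_{L^2(m)}$ for $r>2+2(1-\alpha)/\beta$. The constant depends only on $C,\alpha,\beta,r$.

By \eqref{decay}, this applies uniformly to the measures obtained by stretching $|I|^{-\alpha}\mu|_I$ to unit length. Scaling back gives
\[
\Vert\widehat{f\,d\mu}\Vert_r\lesssim|I|^{\alpha/2-1/r}\norm f_{L^2(\mu)}
\]
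for $f$ supported in $I$. Let $T$ be as in \eqref{dec}; we may assume $\delta\le1$. Let $m_t$ be the normalized restriction of $\mu$ to $B(t,\delta/2)$. These disjoint balls have measure $\sim\delta^\alpha$ and lie in an interval of length $2L\delta$. Hence
\[
\Big\Vert\sum_tc_t\check m_t\Big\Vert_r\lesssim(L\delta)^{\alpha/2-1/r}\delta^{-\alpha/2}\norm c_{\ell^2},
\]
and Lemma \ref{discrete} completes the proof.
\end{proof}

\subsection{The multilinear estimate}
For $I=[t_0,t_0+\rho)\subseteq[0,1]$, let $A_I$ be the matrix with columns $\rho^j\gamma^{(j)}(t_0)/j!$, $1\le j\le d$. Put
\[
\widetilde\gamma(s)=A_I^{-1}\big(\gamma(t_0+\rho s)-\gamma(t_0)\big).
\]
By nondegeneracy and Taylor's formula,
\begin{equation}\label{rescale}
|\det A_I|\sim\rho^D,\qquad\norm{\widetilde\gamma-\gamma_d}_{C^2([0,1])}\lesssim\rho .
\end{equation}

\begin{proof}[Proof of Lemma \ref{transfer}]
Fix $M$, an interval $I$, and $(I_1,\dots,I_d)\in\mathcal T(I)$. Let $\widetilde\mu$ be the image of $\rho^{-\alpha}\mu|_I$ under $t\mapsto(t-t_0)/\rho$, and let $\widetilde K$ be its support. The bounds \eqref{decay}, \eqref{count} and \eqref{dec} hold for $\widetilde\mu$ and $\widetilde K$ with unchanged constants.

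Let $Q\subset[0,1]^d$ be the product of the rescaled intervals $I_i$. Put $\nu=\widetilde\mu^{\otimes d}|_Q$ and $\Phi(s)=\sum_i\widetilde\gamma(s_i)$. For $\gamma_d$, the Jacobian of this map is $d!\prod_{i<j}(s_j-s_i)$. By \eqref{rescale}, if $\rho\le\rho_0(M)$, then $\Phi'$, $(\Phi')^{-1}$ and $\Phi''$ are bounded on $Q$ by constants depending on $M$. We will prove that
\begin{equation}\label{goal}
\norm G_{(1+\eta)r}\lesssim\norm g_{L^q(\nu)},\qquad\text{where }G(x)=\int e(x\cdot\Phi(s))g(s)\,d\nu(s).
\end{equation}
This suffices. Indeed, for $g(s)=\prod_if(t_0+\rho s_i)$, we have $\norm g_q\le u_I^{d/q}$ and $\prod_i|E_{I_i}f(x)|=\rho^{d\alpha}|G(A_I^{T}x)|$. The left side of \eqref{mult} is then
\[
\lesssim\rho^{\alpha p_0-D}u_I^{p_0/q}=a_I^{p_0}\rho^{-D}u_I^{-p_0/q'}.
\]

\smallskip
\emph{Step 1: Decoupling for $\Phi$.} Call $R$ \emph{admissible} if $R=M^{2^m}$ with $m\ge1$. Let $\theta$ run over the grid cubes of side $1/R$ in $Q$ which meet $\widetilde K^d$. If the $F_\theta$ are Schwartz functions with spectrum in the $1/R$-neighborhood of $\Phi(\theta)$, then
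\begin{equation}\label{decPhi}
\Big\Vert\sum_\theta F_\theta\Big\Vert_r\le C^mR^{d\kappa}\Big(\sum_\theta\norm{F_\theta}_r^q\Big)^{1/q}.
\end{equation}
To prove this, put $\delta_j=M^{-2^j}$, and write $F_P=\sum_{\theta\subseteq P}F_\theta$ for a grid cube $P$. For each grid interval $J$ meeting $\widetilde K$, fix $t_J\in J\cap\widetilde K$.

Let $P$ have side $\delta_j$, with $j<m$. On $P$, the map $\Phi$ is within $O(\delta_j^2)=O(\delta_{j+1})$ of an affine map whose linear part has bounded inverse. Use this map to change frequency variables. For every subcube $P'=J_1\times\dots\times J_d$ of side $\delta_{j+1}$, the spectrum of $F_{P'}$ then lies in
\[
\prod_{i=1}^d[t_{J_i}-C\delta_{j+1},\,t_{J_i}+C\delta_{j+1}].
\]
In each coordinate, the points $t_J$ split into $O(1)$ families which are $C\delta_{j+1}$-separated. Apply \eqref{dec} in one variable at a time, using Fubini's theorem and Minkowski's inequality ($q\le r$). This gives
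\[
\norm{F_P}_r\le C(\delta_j/\delta_{j+1})^{d\kappa}\Big(\sum_{P'\subset P}\norm{F_{P'}}_r^q\Big)^{1/q}.
\]
Since $Q$ has side $\delta_0$, iteration proves \eqref{decPhi}.

\smallskip
\emph{Step 2: Decay on a cube.} If $R$ is larger than a constant, then
\begin{equation}\label{decaytheta}
\Big|\int_\theta e(x\cdot\Phi)\,d\nu\Big|\lesssim|x|^{-\beta/2}\qquad(|x|\ge1).
\end{equation}
Indeed, since $(\Phi')^{-1}$ and $\Phi''$ are bounded, $\theta$ has a side $J$ on which $\phi=x\cdot\widetilde\gamma$ satisfies $|\phi'|\gtrsim|x|$ and $|\phi''|\lesssim|x|$. Cover $J\cap\widetilde K$ by $O(|x|^{\alpha/2})$ disjoint subintervals of length at most $|x|^{-1/2}$. On each of them, $e(\phi(t))=e(\xi t)h(t)$, where $|\xi|\gtrsim|x|$, $|h|=1$, and $h$ has total variation $O(1)$.

The right side of \eqref{decay} increases with $|I|$. Integration by parts therefore bounds the integral over each subinterval by $O(|x|^{-\alpha/2}|x|^{-\beta/2})$. Summing, and estimating the other $d-1$ factors trivially, we get \eqref{decaytheta}.

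\smallskip
\emph{Step 3: Sparse families of balls.} Let $A$ be the least power of $2$ with $A\ge2(d+1)/\beta$. Let $x_1,x_2,\dots$ be at most $R$ points which are $R^A$-separated. Choose a Schwartz function $\chi$ with spectrum in $B(0,1)$ and $|\chi|\ge1$ on $B(0,1)$, and put $\chi_i(x)=\chi((x-x_i)/R)$. We claim that
\begin{equation}\label{sparse}
\sum_i\norm{G\chi_i}_r^r\lesssim R^{2d\e}\norm g_q^r .
\end{equation}
Consider the map $h\mapsto\big(\int_\theta e(x_i\cdot\Phi)h\,d\nu\big)_i$. Its norm from $L^1(\nu)$ to $\ell^\infty$ is at most $1$. By \eqref{decaytheta} and Schur's test, the square of its norm from $L^2(\nu)$ to $\ell^2$ is
\[
\lesssim\nu(\theta)+R\cdot R^{-A\beta/2}\lesssim R^{-d\alpha}.
\]
By interpolation, its norm from $L^q(\nu)$ to $\ell^{q'}\subseteq\ell^r$ is $O(R^{-d\alpha/q'})$. Let $G_\theta$ be the contribution of $\theta$ to $G$. Taking $h=e(y\cdot\Phi)g$ and integrating against $|\chi(y/R)|^r\,dy$, we find
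\[
\sum_i\norm{G_\theta\chi_i}_r^r\lesssim R^{d-d\alpha r/q'}\norm{g\one_\theta}_q^r .
\]
Apply \eqref{decPhi} to the functions $G_\theta\chi_i$ for each $i$, and sum in $i$ by Minkowski's inequality. The left side of \eqref{sparse} is then
\[
\lesssim C^{mr}R^{d\kappa r+d-d\alpha r/q'}\norm g_q^r\le C^{mr}R^{d\e}\norm g_q^r .
\]
Since $m\lesssim\log\log R$, this proves \eqref{sparse}.

\smallskip
\emph{Step 4: Removal of the loss.} Let $\norm g_q=1$, so that $|G|\lesssim1$. Let $X$ be a $1$-separated set of $N\ge1$ points at which $|G|>\lambda$. Choose an admissible $R_0$, large enough for Step 2, with $N\le R_0\lesssim N^2$. The numbers $R_k=R_0^{A^k}$ are admissible.

Fix an integer $n\ge1$. For each $x\in X$, there is $0\le k<n$ such that
\[
\#(X\cap B(x,R_{k+1}))\le N^{1/n}\,\#(X\cap B(x,R_k)).
\]
One value of $k$ works for at least $N/n$ points. Let $\{x_i\}$ be a maximal $R_{k+1}$-separated subset of these points. Then
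\[
\frac Nn\le N^{1/n}\sum_i\#(X\cap B(x_i,R_k)).
\]
Take $R=R_k$ in Step 3. The spectra of the $G\chi_i$ lie in a fixed ball, so $\sum_{x\in X}|G\chi_i(x)|^r\lesssim\norm{G\chi_i}_r^r$. Hence \eqref{sparse} gives
\[
N^{1-1/n}\lesssim\lambda^{-r}R_k^{2d\e}\lesssim\lambda^{-r}N^{4d\e A^n}.
\]
Choose $n$, and then $\e$, so that $1-1/n-4d\e A^n\ge(1+\eta/2)^{-1}$. These choices depend only on $d,\beta,\eta$. We get $N\lesssim\lambda^{-(1+\eta/2)r}$, and so $|\{|G|>\lambda\}|\lesssim\lambda^{-(1+\eta/2)r}$. Since $G$ is bounded, \eqref{goal} follows.
\end{proof}

\subsection{From the multilinear estimate to the linear estimate}
In this subsection, we prove Lemma \ref{linear}. Let $|f|\le\one_Z$, and put
\[
\omega=p-D/\alpha,\qquad\vartheta_0=D/\alpha-\sigma>0,\qquad b_J=\max_{\mathcal T(J)}\prod_{i=1}^d|E_{J_i}f|^{1/d}.
\]
We have $b_J\le a_J$, $u_J\lesssim1$ and $|J|^{-D}=(u_J/a_J)^{D/\alpha}$. Thus \eqref{mult} implies
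\begin{equation}\label{broad}
\int b_J^p\lesssim_Ma_J^{\omega}u_J^{\vartheta}\qquad(p\ge p_0,\ \ 0\le\vartheta\le\vartheta_0,\ \ |J|\le\rho_0).
\end{equation}
For an interval $H$, let $B_H$ be the maximum of $\min\{|E_If|,|E_{I'}f|\}$ over pairs of distinct nonadjacent quarters $I,I'$ of $H$.

\begin{lemma}\label{bilinear}
Suppose that
\[
0<\tau\le2,\quad p-\tau\ge p_0,\quad0\le\vartheta\le\vartheta_0,\quad\vartheta<d\tau/2,\quad\omega-\tau+\vartheta\ge1 .
\]
Then there is $h_0>0$ such that, for all $H\subseteq[0,1]$ with $|H|\le h_0$,
\[
\int B_H^p\lesssim a_H^\omega\,u_H^{\vartheta-\tau/2}.
\]
\end{lemma}

\begin{proof}
Choose $M$ so that $M^\alpha>3d$ and $M^{\alpha(d\tau/2-\vartheta)/p}\ge6d$, and take $h_0\le\rho_0(M)$. Fix nonadjacent quarters $I,I'$, and put $h=|H|$.

At a given point $x$, select $d$ children of an interval $J$ successively. Each time, take a child $J'$ with the largest value of $|E_{J'}f(x)|$ among those neither equal nor adjacent to an earlier choice. Fewer than $3d$ children are excluded before the last choice, and each of the others contributes at most $b_J(x)$. Hence
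\[
|E_Jf|\le3d\max_{J'}|E_{J'}f|+Mb_J .
\]
Iterate this inequality, starting from $I$. The remainder after $k$ steps is $O((3d)^kM^{-k\alpha})$, which tends to $0$. If $X_k$ is the maximum of $b_J$ over the descendants $J$ of $I$ in generation $k$, then
\begin{equation}\label{bg}
\min\{|E_If|,|E_{I'}f|\}\le M\sum_{k\ge0}(3d)^k\min\{X_k,|E_{I'}f|\}.
\end{equation}

Fix a descendant $J$ in generation $k$, with left endpoint $c$ and length $\rho$. Put $y=(\rho/h)^\alpha\sim M^{-k\alpha}$. Choose $v\in\R^d$ with $v\cdot\gamma^{(j)}(c)=0$ for $1\le j<d$ and $v\cdot\gamma^{(d)}(c)=1$. The function $\phi(t)=v\cdot(\gamma(t)-\gamma(c))$ satisfies
\[
\phi'(t)=\frac{(t-c)^{d-1}}{(d-1)!}+O(|t-c|^d).
\]
If $h_0$ is small, then $|\phi|\lesssim\rho^d$ on $J$, and $|\phi'|\gtrsim h^{d-1}$ on $I'$.

The first bound shows that $s\mapsto\prod_iE_{J_i}f(x+sv)$ has spectrum in an interval of length $O(\rho^d)$. Put $w(s)=\rho^d(1+\rho^{2d}s^2)^{-1}$. Since $(p-\tau)/d\ge1$, the reproducing formula and Jensen's inequality give
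\begin{equation}\label{const}
b_J(x)^{p-\tau}\lesssim\int b_J(x+sv)^{p-\tau}w(s)\,ds .
\end{equation}
The second bound, together with $\widehat w(\xi)=\pi e^{-2\pi|\xi|/\rho^d}$, gives
\begin{align*}
\int|E_{I'}f(x-sv)|^2w(s)\,ds&\le\pi\iint_{(Z\cap I')^2}e^{-2\pi|\phi(t)-\phi(t')|/\rho^d}\,d\mu(t)\,d\mu(t')\\
&\lesssim a_H\Big(\frac{\rho^d}{h^{d-1}}\Big)^\alpha=\frac{a_H^2y^d}{u_H},
\end{align*}
uniformly in $x$. Combine this with \eqref{const}, a translation in $x$, and H\"older's inequality in $s$. Using \eqref{broad} with exponent $p-\tau$, we obtain
\[
\int b_J^{p-\tau}|E_{I'}f|^\tau\lesssim\Big(\frac{a_H^2y^d}{u_H}\Big)^{\tau/2}a_J^{\omega-\tau}u_J^\vartheta .
\]
Now $u_J=a_J/(yh^\alpha)$ and $\omega-\tau+\vartheta\ge1$, so
\[
\sum_Ja_J^{\omega-\tau}u_J^\vartheta\le a_H^{\omega-\tau}(u_H/y)^\vartheta .
\]
Therefore
\[
\int\min\{X_k,|E_{I'}f|\}^p\le\sum_J\int b_J^{p-\tau}|E_{I'}f|^\tau\lesssim a_H^\omega u_H^{\vartheta-\tau/2}y^{d\tau/2-\vartheta}.
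\]
By the choice of $M$, the series in \eqref{bg} converges in $L^p$ with the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
We may assume that $f$ is supported in an interval $H_0\subseteq[0,1]$ of length at most $h_0$. For $k\ge1$, divide $H_0$ into $2^k$ equal parts, and let $\mathcal H_k$ be the family of unions of two adjacent parts. Write $h_k=2^{1-k}|H_0|$ for their length, and put
\[
m_k=\max_{H\in\mathcal H_k}|E_Hf|,\qquad B_k=\max_{H\in\mathcal H_k}B_H,\qquad a=\mu(Z).
\]
We have $m_k\le m_{k+1}+2B_k$. To see this, take the quarter of $H\in\mathcal H_k$ with the largest contribution. Any quarter not adjacent to it contributes at most $B_H$. If it has two neighbors, they are not adjacent to each other, so one of them also contributes at most $B_H$. Thus we can discard two quarters and be left with a member of $\mathcal H_{k+1}$. Since $m_1=|Ef|$ and $m_k\to0$,
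\begin{equation}\label{telescope}
|Ef|\le2\sum_{k\ge1}B_k .
\end{equation}
Note also that $\sum_{H\in\mathcal H_k}a_H\le2a$.

Let $p>\max\{p_0,p_\alpha\}$, so that $\omega>1$. Lemma \ref{bilinear} applies with a small $\tau$ and $\vartheta=3\tau/4$. We estimate the resulting sum in two ways, using $a_H\le a$ or $a_H\lesssim h_k^\alpha$:
\[
\int B_k^p\lesssim\sum_{H\in\mathcal H_k}a_H^\omega u_H^{\tau/4}\lesssim a^\omega\min\big\{(a/h_k^\alpha)^{\tau/4},\,(h_k^\alpha/a)^{\omega-1}\big\}.
\]
Summing in \eqref{telescope} gives $\norm{Ef}_p\lesssim a^{\omega/p}=\mu(Z)^{1/q}$, where $p=q'D/\alpha$. This is a restricted estimate at every point of an open segment on which $1<q<p$. The Marcinkiewicz interpolation theorem gives \eqref{ext} on that segment. Larger values of $q$ follow from H\"older's inequality.

Finally, let $d\ge3$ and $p_0<p_\alpha$. For small $\tau$, Lemma \ref{bilinear} applies with $\vartheta=5\tau/4$ at both exponents $p_\pm=p_\alpha\pm\tau/4$. Here $\omega=1\pm\tau/4$, and so
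\[
a_H^\omega u_H^{3\tau/4}=a_Hh_k^{\alpha(\omega-1)}u_H^{\omega-1+3\tau/4}\lesssim a_Hh_k^{\alpha(\omega-1)}.
\]
Thus $\int B_k^{p_\pm}\lesssim a\,h_k^{\alpha(p_\pm-p_\alpha)}$. Given $\lambda>0$, sum the terms of \eqref{telescope} with $h_k^\alpha\le\lambda$ in $L^{p_+}$, and sum the others in $L^{p_-}$. The $p_\pm$-th powers of the two norms are $O(a\lambda^{p_\pm-p_\alpha})$. Chebyshev's inequality gives \eqref{weak}.
\end{proof}

\subsection{Necessity of the range}
For the moment curve, Lemma \ref{nec} is contained in \cite[Theorem 1.4]{DPR}. We give a short proof, in the same spirit, for general curves.

\begin{proof}[Proof of Lemma \ref{nec}]
Let $g\ge0$ be supported in an interval $I$ of length $\rho$. By \eqref{rescale}, we have $|Eg(x)|\ge\frac12\int g\,d\mu$ when $|A_I^Tx|$ is smaller than a constant. Hence
\begin{equation}\label{knapp}
\norm{Eg}_p^p\gtrsim\rho^{-D}\Big(\int g\,d\mu\Big)^p .
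\end{equation}
Taking $g=\one_I$ with $\mu(I)\sim\rho^\alpha$, and letting $\rho\to0$, gives $p\ge q'D/\alpha$.

Choose a closed interval $H$ with $\mu(H)>0$ on which some coordinate $\gamma^l$ of $\gamma$ has nonvanishing derivative. If \eqref{ext} held with an exponent at most $p_\alpha$, the bounded function $G=E\one_H$ would belong to $L^p$ for $p=p_\alpha>2$.

Let $\psi\ge0$ be a smooth compactly supported function equal to $1$ on $[0,1]$. Let $P_j$ be the Fourier multiplier with symbol $\psi(\xi_l/\rho-j)$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_j\norm{P_jF}_p^p\lesssim\norm F_p^p$, uniformly in $\rho$. If $F$ is a Schwartz function with compact spectrum, the Hausdorff--Young inequality shows that this sum is $O(\rho^{p-2})$. By density, $\sum_j\norm{P_jG}_p^p\to0$ as $\rho\to0$.

On the other hand, let $\mu_j=\mu\{t\in H:j\le\gamma^l(t)/\rho<j+1\}$. These numbers sum to $\mu(H)$, and only $O(\rho^{-\alpha})$ of them are nonzero. Since $P_jG=E(\psi(\gamma^l/\rho-j)\one_H)$, \eqref{knapp} and H\"older's inequality give
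\[
\sum_j\norm{P_jG}_p^p\gtrsim\rho^{-D}\sum_j\mu_j^p\gtrsim\rho^{-D+\alpha(p-1)}=1 .
\]
This is a contradiction.
\end{proof}

\section{Measures attaining the sharp range}\label{sec3}

\subsection{Proof of Theorem \ref{examples}}
In each of the three cases, it is classical that $\mu$ is $\alpha$-regular and that $K$ has a nested sequence of partitions into cylinders $K_w$, beginning with $\{K\}$. The cylinders have sizes $\ell_w$ which decrease exponentially with the generation. We have $\diam K_w\lesssim\ell_w$ and $\mu(K_w)\sim\ell_w^\alpha$, and the size of a cylinder is comparable to that of its parent. For case (a), see \cite[Section 2]{BD}.

It suffices to prove
\begin{equation}\label{cyl}
\Big|\int_{K_w}e(\xi t)\,d\mu(t)\Big|\lesssim\ell_w^\alpha(1+\ell_w|\xi|)^{-\beta}.
\end{equation}
Indeed, apart from its endpoints, an interval $I$ meets $K$ in the disjoint union of the maximal cylinders contained in $I$. They satisfy $\ell_w\lesssim|I|$. Unless it is $K$ itself, such a cylinder has a parent which is not contained in $I$, so it lies within $O(\ell_w)$ of an endpoint of $I$. Comparing measures, we see that there are $O(1)$ of them of each dyadic size. Since $\beta<\alpha$, summing \eqref{cyl} gives \eqref{decay}.

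\begin{proof}[Proof of (c)]
The restriction of $\mu$ to $K_w$ is a similar copy of $\mu$, with ratio $\ell_w$ and mass $\ell_w^\alpha\mu(K)$. Thus \eqref{cyl} is immediate.
\end{proof}

\begin{proof}[Proof of (a)]
Bourgain and Dyatlov \cite[Theorem 2]{BD} proved that there is $\e_1=\e_1(\alpha)>0$ with the following property. If $\norm\phi_{C^2}+\norm g_{C^1}\le C$ and $\inf_K|\phi'|\ge1/C$, then
\[
\Big|\int e(\xi\phi)g\,d\mu\Big|\lesssim_C|\xi|^{-\e_1}\qquad(|\xi|>1).
\]
Every cylinder other than $K$ has the form $\varphi(I_b\cap K)$. Here $I_b$ is one of the basic Schottky intervals, and $\varphi$ is the identity or a group element whose pole lies in another basic interval. On a fixed neighborhood of $I_b$, we therefore have $\varphi'\sim\ell_w$ and $|\varphi''|\lesssim\ell_w$. By equivariance,
\[
\int_{K_w}e(\xi t)\,d\mu(t)=\int_{I_b}e(\xi\varphi(x))\Big(\frac{1+x^2}{1+\varphi(x)^2}\,\varphi'(x)\Big)^\alpha d\mu(x).
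\]
Fix $x_b\in I_b$. Near $I_b$, let $\phi=(\varphi-\varphi(x_b))/\ell_w$, and let $g$ be the weight above divided by $\ell_w^\alpha$. Near the other basic intervals, let $\phi(x)=x$ and $g=0$. After gluing with fixed cutoffs, the quoted theorem applies at frequency $\ell_w\xi$ with a uniform constant. This gives \eqref{cyl} with $\beta=\min\{\e_1,\alpha/2\}$.
\end{proof}

For (b), we use the method of Kaufman \cite{Ka} and of Queff\'elec and Ramar\'e \cite{QR}. Lequen and Sahlsten \cite{LS} recently carried it out for Schottky groups. We need a version which is uniform over cylinders.

\begin{proof}[Proof of (b)]
For a word $w=w_1\dots w_n$, let $\varphi_w(x)=[0;w_1,\dots,w_n+x]$. Let $q_w$ be the denominator of $\varphi_w(0)$, and let $\bar w$ be the reversed word. Put $K_w=\varphi_w(K)$, $\ell_w=q_w^{-2}$ and $y_w=\varphi_{\bar w}(0)\in[0,1]$. We use the standard facts
\[
\varphi_w'(x)=\frac{(-1)^n}{q_w^2(1+y_wx)^2},\qquad\ell_{\bar w}=\ell_w,\qquad\ell_{vw}\sim\ell_v\ell_w .
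\]
Fix a word $v$ and a frequency $\xi$ with $\Lambda:=(\ell_v|\xi|)^{1/2}\ge2$. Let $\mathcal W$ be the set of minimal words $w$ with $\ell_w\le1/\Lambda$. Their cylinders partition $K$ and have size $\sim1/\Lambda$, so $\#\mathcal W\sim\Lambda^\alpha$. The change of variables formula for Hausdorff measure gives
\[
\int_{K_v}e(\xi t)\,d\mu(t)=\int F\,d\mu,\qquad F=\sum_{w\in\mathcal W}e(\xi\varphi_{vw})\,|\varphi_{vw}'|^\alpha .
\]
By Sobolev's inequality on intervals of length $\sim1/\Lambda$,
\begin{equation}\label{sob}
\int|F|^2d\mu\lesssim\Lambda^{1-\alpha}\int_0^1\big(|F|^2+|F'/\Lambda|^2\big)\,dx .
\end{equation}
Both $F$ and $F'/\Lambda$ have the form $(\ell_v/\Lambda)^\alpha\sum_we(\xi\varphi_{vw})g_w$ with $\norm{g_w}_{C^1}\lesssim1$.

For $w,\tilde w\in\mathcal W$, put $\psi=\xi(\varphi_{vw}-\varphi_{v\tilde w})$ and $\Delta=|y_{vw}-y_{v\tilde w}|$. We claim that
\begin{equation}\label{vdc}
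\Big|\int_0^1e(\psi)g_w\overline{g_{\tilde w}}\,dx\Big|\lesssim(1+\Lambda\Delta)^{-1/2}.
\end{equation}
If the lengths of $w$ and $\tilde w$ have opposite parity, then $|\psi'|\sim\Lambda$ and $|\psi''|\lesssim\Lambda$, and integration by parts suffices. Otherwise, factoring a difference of squares gives
\[
\psi'(x)=\Lambda k(x)(A+Bx),\qquad A+Bx=\frac{q_{v\tilde w}}{q_{vw}}(1+y_{v\tilde w}x)-(1+y_{vw}x),
\]
with $|k|\sim1$ and $|k'|\lesssim1$. Since $B-Ay_{v\tilde w}=y_{v\tilde w}-y_{vw}$, we have $m:=|A|+|B|\ge\Delta$. We may assume that $\Lambda m\ge1$. The part of $[0,1]$ where $|A+Bx|\le m(\Lambda m)^{-1/2}$ has length $O((\Lambda m)^{-1/2})$. On the remaining one or two intervals, the supremum and the total variation of $1/\psi'$ are $O((\Lambda m)^{-1/2})$. Integration by parts proves \eqref{vdc}.

The point $y_{v\tilde w}=\varphi_{\bar{\tilde w}}(y_v)$ lies within $O(1/\Lambda)$ of the cylinder $K_{\bar{\tilde w}}$. These reversed cylinders have size $\sim1/\Lambda$, and hence bounded overlap. By regularity, for fixed $w$ and $j\ge0$, there are $O(2^{j\alpha})$ words $\tilde w$ with $\Lambda\Delta\le2^j$. Since $\alpha>1/2$ and $\Delta\le1$, the sum of \eqref{vdc} over $\tilde w$ is $O(\Lambda^{\alpha-1/2})$. Expanding the squares in \eqref{sob}, we conclude that
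\[
\int|F|^2d\mu\lesssim\Lambda^{1-\alpha}(\ell_v/\Lambda)^{2\alpha}\Lambda^\alpha\Lambda^{\alpha-1/2}=\ell_v^{2\alpha}\Lambda^{1/2-\alpha}.
\]
The Cauchy--Schwarz inequality gives \eqref{cyl} with $\beta=(2\alpha-1)/8$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
We need a measure with nearly optimal decoupling whose order of decay does not deteriorate as the decoupling improves.

\begin{lemma}\label{construct}
For every $0<\alpha<1$ and $\kappa>0$, there is an $\alpha$-regular self-similar measure with uniform decay of order $\alpha/4$ whose support satisfies $\Dec(2,2/\alpha,\kappa)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{exist} using Lemma \ref{construct}]
We may assume that $\eta\le\alpha/7$. Let $\e$ be the least of the numbers given by Lemma \ref{transfer} for $\beta=\alpha/4$ and $2\le d<3+4/\alpha$. Take $\mu$ from Lemma \ref{construct} with $\kappa=\e\alpha/2$.

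If $d\ge3+4/\alpha$, then Theorem \ref{main}(ii) applies. For the other values of $d$, Lemma \ref{transfer} gives $\Mult(p_0,p_0/2)$ with $p_0=2d(1+\eta)/\alpha$, and $p_0/2<D/\alpha$. If $d=3$, then $p_0\le6/\alpha+6/7<p_\alpha$. If $d\ge4$, then $p_0<D/\alpha<p_\alpha$. If $d=2$, then $p_0=4(1+\eta)/\alpha>p_\alpha$. In each case, Lemmas \ref{linear} and \ref{nec} give the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{construct}]
Put $r=2/\alpha$. Bourgain's theorem \cite{Bo} states that, for each $m\ge1$, there is $S_0\subseteq\{0,\dots,m-1\}$ with $\#S_0\ge m^\alpha$ and
\begin{equation}\label{lambda}
\Big\Vert\sum_{s\in S_0}c_se(sx)\Big\Vert_{L^r([0,1])}\lesssim_\alpha\norm c_{\ell^2}.
\end{equation}
Fix an integer $l$ with $l^{1-\alpha}\ge8$. Let $N$ be a large integer, and put $\lambda=N^{-1/\alpha}$ and $m=\lfloor1/(4l\lambda)\rfloor$. The union of the sets $S_0+jm$, $0\le j<l$, has at least $l(8l\lambda)^{-\alpha}\ge N$ elements. Let $S$ consist of $N$ of them. Then $S$ satisfies \eqref{lambda} with a constant depending only on $\alpha$.

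Let $z_s$, $s\in S$, be independent and uniformly distributed in $[0,1]$, and define
\[
\varphi_s(t)=\lambda(t+4s+z_s).
\]
The intervals $\varphi_s([0,1])$ lie in $[0,1]$ and are at mutual distance at least $2\lambda$. The self-similar measure $\mu$ with equal weights is therefore $\alpha$-regular.

\smallskip
\emph{Decoupling.} Put $U=[-1,2]$, so that $\varphi_s(U)\subseteq\lambda[4s-1,4s+3]\subseteq U$. Apply Lemma \ref{discrete} with $\delta=2$ and Dirac masses at the points $4s+1$, and then rescale. For every word $w$, functions with spectra in the intervals $\varphi_{ws}(U)$, $s\in S$, satisfy $\ell^2$ decoupling in $L^r$ with a constant $C_2=C_2(\alpha)\ge1$.

Let $T$ be as in \eqref{dec}, with $\lambda^{n+1}<\delta\le\lambda^n$ and $n\ge0$. Each cylinder $K_w$ of generation $n$ contains $O(1/\lambda)$ points $t\in T$, and for these $[t-\delta,t+\delta]\subseteq\varphi_w(U)$. Let $n'\le n$ be the last generation in which $T$ lies in a single cylinder. The separation of the cylinders gives $\lambda^{n'-n}\le L/\lambda$. Iterating the one-step inequality, we obtain \eqref{dec} with constant
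\[
\lesssim_\lambda C_2^{\,n-n'}\lesssim_\lambda L^{\log C_2/\log(1/\lambda)}.
\]
The exponent is at most $\kappa$ when $N$ is large. This holds for every choice of the $z_s$.

\smallskip
\emph{Decay.} We have
\[
|\widehat\mu(\xi)|=\prod_{j\ge1}|P(\lambda^j\xi)|,\qquad P(y)=\frac1N\sum_{s\in S}e((4s+z_s)y).
\]
Put $k=\lceil7/\alpha\rceil$, and take $N$ so large that $1/\lambda\ge\max\{4k,k!\}$. Fix an integrable function $\chi\ge\one_{[0,1]}$ with spectrum in $[-1/4,1/4]$. For $|\xi|\ge1/\lambda$, let $n$ be the largest integer with $\lambda^n|\xi|\ge1$. Then
\[
\mathbb E|\widehat\mu(\xi)|^{2k}\le\int_{\R^S}\prod_{j=1}^n|P(\lambda^j\xi)|^{2k}\prod_{s\in S}\chi(z_s)\,dz .
\]
Expand the product. In each term, the variable $z_s$ has frequency $\xi\sum_{j\le n}m_{s,j}\lambda^j$, where the $m_{s,j}$ are integers with $|m_{s,j}|\le k$. Since $\lambda\le1/(4k)$, this frequency has modulus at least $1/2$ unless $m_{s,j}=0$ for all $j$. Thus a term survives only if, for every $j$, the $k$ conjugated digits are a permutation of the $k$ unconjugated ones. It follows that
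\[
\mathbb E|\widehat\mu(\xi)|^{2k}\le\norm\chi_1^N(k!\,N^{-k})^n\lesssim_N|\xi|^{1-\alpha k}.
\]
Hence, almost surely, $\int_{|\xi|\ge1}|\xi|^{\alpha k-3}|\widehat\mu(\xi)|^{2k}d\xi<\infty$. Since $\widehat\mu$ is Lipschitz, its modulus is at least $|\widehat\mu(\xi)|/2$ on an interval about $\xi$ of length $\sim|\widehat\mu(\xi)|$. Therefore $|\widehat\mu(\xi)|^{2k+1}\lesssim|\xi|^{3-\alpha k}$. By the choice of $k$, we have $(\alpha k-3)/(2k+1)\ge\alpha/4$. Theorem \ref{examples}(c) now gives uniform decay of order $\alpha/4$.
\end{proof}

\end{document}
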